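\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ssl}{\mathfrak{sl}_{2|1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\wtL}{L_\ell(\sltwo)\text{\textup{-wtmod}}}
\newcommand{\wtW}{\W_k(\ssl)\text{\textup{-wtmod}}}

\begin{document}

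\title[Weight modules of $\widehat{\mathfrak{sl}}_2$ from one null vector]{Tensor structure on weight modules of $\widehat{\mathfrak{sl}}_2$ at admissible level from one null vector}
\date{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Creutzig's theorem that the weight modules of $L_\ell(\sltwo)$ at admissible level, and those of the dual $N=2$ superconformal algebra, form vertex tensor categories. One null vector of the affine vacuum module yields one relation in the $N=2$ algebra. Two of its modes show that every finitely generated grading-restricted module is $C_1$-cofinite and of finite length. The resulting tensor structure passes to $L_\ell(\sltwo)$ by cancelling a free fermion correlation function. No classification of modules, inverse Hamiltonian reduction or theory of vertex algebra extensions is used.
\end{abstract}

\maketitle

\section{Introduction}

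Let $\ell$ be an admissible level for $\sltwo$, that is
\[
t:=\ell+2=\frac uv, \qquad u\in\ZZ_{\geq2},\quad v\in\ZZ_{\geq 1},\quad \gcd(u,v)=1.
\]
For $v>1$ a typical weight module of the simple affine vertex algebra $L_\ell(\sltwo)$ has infinite-dimensional conformal weight spaces, and its conformal weights have no lower bound. The usual criteria for applying the tensor product theory of Huang, Lepowsky and Zhang \cite{HLZ} therefore fail. The situation is better for the Kazama--Suzuki dual $\W_k(\ssl)$, the simple $N=2$ superconformal algebra of central charge $3\ell/t$. Following a suggestion in \cite{CGNS}, Creutzig \cite{C} showed that its weight modules are $C_1$-cofinite and deduced the following result.

\begin{theorem}\textup{(Theorem \ref{thm:main})}
Let $\ell$ be admissible for $\sltwo$ and let $(\ell+2)(k+1)=1$. Then $\wtW$ is a vertex tensor supercategory and $\wtL$ is a vertex tensor category.
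\end{theorem}

The proofs of rigidity in \cite{CMY2, NORW} start from this theorem, and we know of no proof of it other than the original one. That proof uses the classification of weight modules \cite{ACK} and Adamovi\'c's free field realization \cite{Ad2} to reduce the question to Virasoro minimal models. It then follows a Virasoro singular vector through a comparison of filtrations, with separate arguments for non-generic weights and for integral levels. The return to $\sltwo$ uses Deligne products, direct limit completions \cite{CMY1} and extension theory \cite{CKM}.

We keep the passage through the $N=2$ algebra and the general existence criterion, Theorem \ref{thm:criterion}, and replace the rest. All we need from the representation theory of $\widehat{\mathfrak{sl}}_2$ is that the universal affine vertex algebra $V^\ell(\sltwo)$ is not simple. There are three steps, and they treat all admissible levels at once.
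\begin{enumerate}
\item The maximal ideal of $V^\ell(\sltwo)$ contains a vector whose leading term is a power of the Casimir element. It gives a relation in $\W_k(\ssl)$ with leading term $(T+\frac t4J^2)^d$, where $T$ is the Virasoro field and $J$ the current.
\item The other generators have smaller conformal weight than $T$. Because of this, one mode of the relation says that $T_{-1}^d$ vanishes modulo $C_1$, which gives $C_1$-cofiniteness. The zero mode confines highest weights to a curve, which gives finite length because $t>0$.
\item After adjoining a free boson to $\W_k(\ssl)$, the correlation functions on the two sides of the duality differ by a factor $\prod(z_i-z_j)^{n_in_j}$. Cancelling it transports the tensor structure.
\end{enumerate}

Several ingredients have precedents. The first assertion in (1) is due to Feigin and Malikov \cite{FM}, and Arakawa, Jiang and Moreau \cite{AJM} generalized it using the Sugawara operators. We include a short proof. The counting in (2) adapts the idea, found in Gaberdiel and Neitzke \cite{GN}, that relations in Zhu's $C_2$-algebra force $C_1$-cofiniteness of modules. Their hypothesis is $C_2$-cofiniteness, which fails here for $v>1$. Highest weights of the $N=2$ algebra were constrained by vacuum null vectors in \cite{EG} and classified in \cite{Ad1}. Correspondences of modules and of intertwining operators under the duality appear in \cite{FST, CGNS, NORW}. We prove the version that we need by the vacuum space method of \cite{DL, Li}. What we add is that a single relation gives both finiteness properties, and that the tensor structure can then be transported directly.

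\subsection{Organization}
Section \ref{sec:voa} fixes terminology and states the existence criterion. Step (1) is carried out in sections \ref{sec:sl2} and \ref{sec:N2}, step (2) in section \ref{sec:C1} and step (3) in section \ref{sec:tc}.

\section{Vertex operator algebra modules}\label{sec:voa}

Let $U$ be a vertex operator superalgebra and write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$. The \emph{degree} of a mode is the amount by which it raises conformal weight. A module is \emph{grading-restricted} if it is a direct sum of finite-dimensional generalized $L_0$-eigenspaces and its conformal weights are bounded below in each coset of $\ZZ$.

For a module $N$, let $C_1(N)$ be the span of all $a_{(-1)}w$ with $w\in N$ and $a\in U$ of positive weight. It contains $a_{(n)}w$ for all $n\leq-1$. The module is \emph{$C_1$-cofinite} if $\dim N/C_1(N)<\infty$. A grading-restricted $C_1$-cofinite module is finitely generated, since by induction on the weight a graded complement of $C_1(N)$ generates it.

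Intertwining operators are allowed to be logarithmic. A \emph{vertex tensor \textup{(}super\textup{)}category} is a category of modules that carries the structure of \cite{HLZ}. We recall it in the form given in \cite[Section 2]{CMY1}.
\begin{enumerate}
\item[(T1)] For objects $M_1,M_2$ there are an object $M_1\boxtimes M_2$ and an even intertwining operator $\cY_{1,2}$ of type $\binom{M_1\boxtimes M_2}{M_1\,M_2}$ through which every intertwining operator from $M_1,M_2$ to an object factors uniquely. The coefficients of $\cY_{1,2}$ span $M_1\boxtimes M_2$. Evaluating $\cY_{1,2}$ at $z\in\CC^\times$ gives the $P(z)$-tensor products and their parallel transport.
\item[(T2)] Products and iterates of intertwining operators converge absolutely for $|z_1|>|z_2|>0$ and for $|z_2|>|z_1-z_2|>0$, respectively.
\item[(T3)] There are unit, braiding and associativity isomorphisms, determined by
\begin{gather*}
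l\,\cY_{U,M}(a,x)w=Y_M(a,x)w,\qquad r\,\cY_{M,U}(w,x)a=\pm e^{xL_{-1}}Y_M(a,-x)w,\\
\mathcal R\,\cY_{1,2}(w_1,x)w_2=\pm e^{xL_{-1}}\cY_{2,1}(w_2,e^{\pi i}x)w_1,\\
\mathcal A\,\cY_{1,23}(w_1,z_1)\cY_{2,3}(w_2,z_2)w_3=\cY_{12,3}(\cY_{1,2}(w_1,z_1-z_2)w_2,z_2)w_3.
\end{gather*}
Here $\pm$ is the Koszul sign, and the last line is an identity of matrix coefficients for real $z_1>z_2>z_1-z_2>0$.
\item[(T4)] These isomorphisms are natural and satisfy the triangle, pentagon and hexagon identities.
\end{enumerate}
The following general criterion goes back to \cite{CJORY, CY}, and it is also the one applied in \cite{C}.

\begin{theorem}\textup{\cite[Theorem 2.25]{CMOY}}\label{thm:criterion}
Let $U$ be a vertex operator superalgebra. If the category of $C_1$-cofinite grading-restricted $U$-modules is closed under contragredients, then it carries the tensor structure of \textup{\cite{HLZ}} described above.
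\end{theorem}

We will use two standard facts about an even vector $b\in U$ of weight one. First, the Jacobi identity gives
\begin{equation}\label{eq:derivation}
b_{(0)}\cY(w_1,x)w_2=\cY(b_{(0)}w_1,x)w_2+\cY(w_1,x)b_{(0)}w_2 .
\end{equation}
So if $b_{(0)}$ is semisimple on $M_1$ and $M_2$, then it is semisimple on $M_1\boxtimes M_2$, and its eigenvalues add. Second, if $b$ generates a Heisenberg algebra of non-zero level, then every grading-restricted module is the tensor product of $\CC[b_{(-1)},b_{(-2)},\dots]$ with its \emph{vacuum space}, the common kernel of the $b_{(n)}$ with $n>0$ \cite[Section 1.7]{FLM}.

\section{The affine vertex operator algebra of $\sltwo$}\label{sec:sl2}

Let $e,h,f$ be the standard basis of $\sltwo$. Write $V^\ell=V^\ell(\sltwo)$, with Sugawara vector $\omega$, and $\LL=L_\ell(\sltwo)=V^\ell/I$. The maximal ideal $I$ is non-zero because $\ell$ is admissible \cite{KW, GK}.

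The objects of $\wtL$ are the finitely generated $\LL$-modules $M=\bigoplus_\lambda M_\lambda$ such that $h_0=\lambda$ on $M_\lambda$ and each $M_\lambda$ is a direct sum of finite-dimensional generalized $L_0$-eigenspaces, with conformal weights bounded below.

Let $\rho:V^\ell\to\CC[e,f,h]$ be the projection onto Zhu's $C_2$-algebra \cite{Z}. It sends $x_{-1}\one$ to $x$ for $x\in\sltwo$, is $\sltwo$-equivariant, and satisfies
\begin{equation}\label{eq:rho}
\rho(a_{(-1)}b)=\rho(a)\rho(b),\qquad \rho(a_{(n)}b)=0\quad\text{for } n\leq-2 .
\end{equation}

\begin{proposition}\label{prop:null}
For some $d\geq1$ there is a vector $s\in I$ of conformal weight $2d$ with $h_0s=0$ and $\rho(s)=(ef+\frac14h^2)^d$.
\end{proposition}

\begin{proof}
For the PBW filtration, $\operatorname{gr}V^\ell$ is the polynomial ring in the variables $y_{-m}$ with $y\in\{e,f,h\}$ and $m\geq1$, and $\operatorname{gr}I$ is a non-zero ideal in it. For $n\geq0$ the operators $e_n$, $f_n$ and $L_n$ preserve $I$ and the filtration. They induce the derivations
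\[
e_n:y_{-m}\mapsto[e,y]_{n-m},\qquad f_n:y_{-m}\mapsto[f,y]_{n-m},\qquad L_n:y_{-m}\mapsto m\,y_{n-m},
\]
where modes of non-negative index are read as zero. Let $p$ be the point at which $h_{-1}=1$ and all other variables vanish. At $p$ these vector fields take the values
\[
\frac{\partial}{\partial f_{-n-1}},\qquad-\frac{\partial}{\partial e_{-n-1}},\qquad(n+1)\frac{\partial}{\partial h_{-n-1}},
\]
so every coordinate direction occurs. Hence if a non-zero polynomial vanishes at $p$ to order exactly $r\geq1$, one of the derivations sends it to a polynomial that vanishes to order exactly $r-1$. It follows that some $P\in\operatorname{gr}I$ has $P(p)\neq0$.

We may take $P$ homogeneous for both polynomial degree and conformal weight. These two numbers agree, since $P$ contains a power of $h_{-1}$. So $P$ involves only $e_{-1},f_{-1},h_{-1}$ and is, with the indices dropped, an element of $\rho(I)$.

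Thus the zero set of the ideal $\rho(I)$ is an $SL_2$-stable cone that misses the point $(e,f,h)=(0,0,1)$. Every point with $ef+\frac14h^2\neq0$ is conjugate to a non-zero multiple of this one, so $ef+\frac14h^2$ vanishes on the cone. By the Nullstellensatz a power of it equals $\rho(s)$ for some $s\in I$. Replace $s$ by its component of conformal weight $2d$ and $h_0$-weight zero.
\end{proof}

\section{The $N=2$ super Virasoro algebra}\label{sec:N2}

Let $\cF=\bigoplus_{n\in\ZZ}\cF^n$ be the vertex superalgebra of two free fermions, realized as the lattice vertex superalgebra of $\ZZ$. Here $\cF^n$ is the Fock module of charge $n$ for a Heisenberg field $g$ of level one. It has parity $n$ and lowest vector $\ket n$, and $\bra n$ denotes the coefficient of $\ket n$. We have $\bra{p+q}Y_\cF(\ket p,x)\ket q=x^{pq}$ and
\begin{equation}\label{eq:fermion}
\begin{split}
\bra{n+p+q}Y_\cF(\ket n,x_1)Y_\cF(\ket p,x_2)\ket q&=(x_1-x_2)^{np}x_1^{nq}x_2^{pq},\\
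\bra{n+p+q}Y_\cF(Y_\cF(\ket n,x_0)\ket p,x_2)\ket q&=x_0^{np}(x_2+x_0)^{nq}x_2^{pq},
\end{split}
\end{equation}
with binomials expanded in non-negative powers of their second variable.

In $V^\ell\otimes\cF$ set
\begin{gather*}
Z=h-2g,\qquad J=\frac{h+\ell g}{t},\qquad T=\omega+\frac12 g_{-1}g-\frac1{4t}Z_{-1}Z,\\
G^+=\sqrt{2/t}\;e\otimes\ket1,\qquad G^-=\sqrt{2/t}\;f\otimes\ket{-1}.
\end{gather*}
The Kazama--Suzuki computation \cite{DPYZ, KS} shows that the fields $J,G^\pm,T$, of weights $1,\frac32,2$, satisfy the $N=2$ superconformal relations with central charge $3\ell/t$. They commute with $Z$, which generates a Heisenberg vertex algebra $\pi$ of level $2t$. Let $\widetilde\W$ be the vertex subalgebra generated by $J,G^\pm,T$, and let $\W$ be its image in $\LL\otimes\cF$.

Let $M$ be a $V^\ell$-module on which $h_0$ is semisimple with eigenvalues in $\mu+2\ZZ$. The eigenspace of $Z_0$ on $M\otimes\cF$ for the eigenvalue $\mu$ is
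\[
\Phi_\mu(M):=\bigoplus_{n\in\ZZ}M_{\mu+2n}\otimes\cF^n .
\]

\begin{lemma}\label{lem:sub}
Every subspace of $\Phi_\mu(M)$ that is stable under the modes of $J,Z,G^\pm$ equals $\Phi_\mu(M')$ for a submodule $M'\subset M$.
\end{lemma}

\begin{proof}
The subspace is stable under the modes of $g=J-Z/t$, so it has the form $\bigoplus_nM'_{\mu+2n}\otimes\cF^n$. For $m\in M'_{\mu+2n}$,
\begin{align*}
\bra{n+1}G^+(z)(m\otimes\ket n)&=\sqrt{2/t}\;z^ne(z)m,\\
\bra{n-1}G^-(z)(m\otimes\ket n)&=\sqrt{2/t}\;z^{-n}f(z)m .
\end{align*}
So $M'$ is stable under the modes of $e$ and $f$, and these generate the affine Lie algebra.
\end{proof}

Applied to the subalgebra generated by $\widetilde\W$ and $\pi$, the lemma gives
\[
\Phi_0(V^\ell)=\widetilde\W\otimes\pi,\qquad \VV:=\Phi_0(\LL)=\W\otimes\pi .
\]
It also shows that $\VV$ is simple. Hence $\W$ is simple, and we recover the known identification $\W=\W_k(\ssl)$ for $(\ell+2)(k+1)=1$.

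The objects of $\wtW$ are the finitely generated grading-restricted $\W$-modules on which $J_0$ is semisimple. Finite generation is implicit in \cite{C}, where the category is of finite length, and explicit in \cite{CMY2}. By Corollary \ref{cor:finite} below the two conditions are equivalent.

Both $\widetilde\W$ and $\W$ are spanned by the \emph{monomials}
\begin{equation}\label{eq:monomial}
a=X^1_{(-1-m_1)}\cdots X^r_{(-1-m_r)}\one,\qquad X^i\in\{J,G^\pm,T\},\quad m_i\geq0 .
\end{equation}
The weight of $a$ is $\sum_i(m_i+\Delta_i)$, where $\Delta_i$ is the weight of $X^i$. Call $a$ \emph{pure} if every $m_i$ is zero and every $X^i$ is $J$ or $T$.

\begin{proposition}\label{prop:relation}
In $\W$ there is a linear relation among monomials of weight $2d$ whose pure terms, read as commutative monomials in $J$ and $T$, add up to $(T+\frac t4J^2)^d$.
\end{proposition}

\begin{proof}
Extend $\rho$ to $V^\ell\otimes\cF$ by $\rho(a\otimes\varphi)=\rho(a)\bra0\varphi$. Then \eqref{eq:rho} still holds, and
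\[
\rho(G^\pm)=0,\qquad\rho(Z)=h,\qquad\rho(J)=h/t,\qquad\rho(T)=ef/t .
\]
Let $s$ be as in Proposition \ref{prop:null}. Then $s\otimes\one$ lies in $\widetilde\W\otimes\pi$ and maps to zero in $\W\otimes\pi$. Expand it in the monomial basis of $\pi$:
\[
s\otimes\one=\sum_{i}a_i\otimes Z_{-1}^i\one+(\text{terms containing some $Z_{-m}$ with $m\geq2$}).
\]
Each $a_i\in\widetilde\W$ has weight $2d-i$ and maps to zero in $\W$. Therefore $b=t^{-d}\sum_i(tJ_{-1})^ia_i$ has weight $2d$ and maps to zero in $\W$, while
\[
\rho(b)=t^{-d}\sum_ih^i\rho(a_i)=t^{-d}\rho(s)=\Big(\rho(T)+\frac t4\rho(J)^2\Big)^d .
\]
Write $b$ as a linear combination of monomials. The claim follows because $\rho$ kills those that are not pure, and $\rho(J),\rho(T)$ are algebraically independent.
\end{proof}

\section{$C_1$-cofiniteness in $\wtW$}\label{sec:C1}

Let $\nn$ be the span of the modes $X_{(n)}$ with $X\in\{J,G^\pm,T\}$ and $n\leq-1$. For any $\W$-module $N$ we have $\nn N\subset C_1(N)$.

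The field of a monomial \eqref{eq:monomial} is a normally ordered product. In
\[
{:}A(z)B(z){:}\,w=A(z)_+B(z)w\pm B(z)A(z)_-w,\qquad A(z)=\tfrac1{m!}\partial_z^mX(z),
\]
the first term has coefficients in $\nn N$, and $A(z)_-$ involves only the $X_{(n)}$ with $n\geq0$. Induction on $r$ gives, for all $w\in N$,
\begin{equation}\label{eq:key}
Y(a,z)w\equiv\sum_{n_1,\dots,n_r\geq0}c_{\mathbf n}\,X^r_{(n_r)}\cdots X^1_{(n_1)}w\;z^{-\sum_i(m_i+n_i+1)}\pmod{\nn N}.
\end{equation}
Here $c_{\mathbf n}=\pm\prod_i\binom{-n_i-1}{m_i}$, and $c_{\mathbf n}=1$ if $a$ is pure. We apply this to the relation of Proposition \ref{prop:relation} and read off the coefficients of $z^{-d}$ and $z^{-2d}$. Neither argument needs $J_0$ to be semisimple.

\begin{theorem}\label{thm:C1}
Every finitely generated grading-restricted $\W$-module $N$ is $C_1$-cofinite.
\end{theorem}

\begin{proof}
Since $\Delta_i\leq2$, a monomial of weight $2d$ satisfies
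\[
\sum_i(m_i+n_i+1)\geq\frac12\sum_i(m_i+\Delta_i)=d,
\]
with equality only if $m_i=n_i=0$ and $X^i=T$ for all $i$. So only the monomial $T_{-2}^d\one$ contributes to the coefficient of $z^{-d}$ in \eqref{eq:key}, and it contributes $T_{-1}^dw$. This monomial occurs in the relation with coefficient one. Hence
\[
T_{-1}^dN\subset\nn N .
\]
Choose a finite-dimensional generating subspace $S\subset N$ that is stable under the modes of $J,G^\pm,T$ of degree at most zero. The only modes of positive degree outside $\nn$ are $T_{-1}$ and $G^\pm_{-1/2}$. By the PBW theorem, $N/\nn N$ is spanned by the images of
\[
T_{-1}^i(G^+_{-1/2})^\alpha(G^-_{-1/2})^\beta S,\qquad 0\leq i<d,\quad \alpha,\beta\in\{0,1\}.
\]
Thus $\dim N/C_1(N)\leq4d\dim S$.
\end{proof}

\begin{proposition}\label{prop:length}
Every finitely generated grading-restricted $\W$-module $N$ has finite length.
\end{proposition}

\begin{proof}
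Let $w$ be a highest-weight vector in a $\W$-module, so that $w\neq0$ is killed by all modes of negative degree, $T_0w=\Delta w$ and $J_0w=jw$. Grade polynomials in $\Delta$ and $j$ by giving $\Delta$ weight two and $j$ weight one.

Consider a product of modes of $X^1,\dots,X^r$ of total degree zero. It acts on $w$ by a polynomial in $\Delta,j$ of weight at most $\sum_i\Delta_i$, and the weight is strictly smaller unless every factor is $T_0$ or $J_0$. Indeed, if some factor is not $T_0$ or $J_0$, then some factor has negative degree, and we move it to the right, where it kills $w$. Each bracket that arises replaces modes of generators of weights $\Delta_i,\Delta_{i'}$ by a combination of a constant and modes of generators of weight at most $\Delta_i+\Delta_{i'}-1$. Induction on $r$ proves the assertion.

Now work in the module generated by $w$, where the image of $\nn$ has no component of conformal weight $\Delta$. For a monomial of weight $2d$, the coefficient of $z^{-2d}$ in \eqref{eq:key} is a finite sum of products of total degree zero. Only a pure monomial can give a term of weight $2d$, and this term is the monomial itself evaluated at $J=j$, $T=\Delta$. Proposition \ref{prop:relation} therefore yields
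\begin{equation}\label{eq:curve}
\Big(\Delta+\frac t4j^2\Big)^d+Q(\Delta,j)=0
\end{equation}
for a fixed polynomial $Q$ of weight at most $2d-1$.

The joint generalized eigenvalues of $T_0$ and $J_0$ on $N$ lie in finitely many sets of the form $\{(\Delta_0+x,\,j_0+y)\mid x\in\frac12\ZZ_{\geq0},\ y\in\ZZ\}$. On such a set put $R=x+\frac t4y^2$. As $t>0$, we have $x=O(R)$ and $y=O(R^{1/2})$, so the left side of \eqref{eq:curve} is $R^d+O(R^{d-1/2})$. Hence only finitely many of these eigenvalues satisfy \eqref{eq:curve}.

Let $E\subset N$ be the sum of the corresponding generalized eigenspaces. It is finite-dimensional. Every non-zero subquotient of $N$ contains a highest-weight vector, and so receives a non-zero subquotient of $E$. Thus the length of $N$ is at most $\dim E$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $U$ be $\W$ or $\VV$. For grading-restricted $U$-modules, finite generation, finite length and $C_1$-cofiniteness are equivalent. The modules with these properties form a vertex tensor supercategory.
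\end{corollary}

\begin{proof}
Finite length and $C_1$-cofiniteness each imply finite generation. For $\W$ the converses were just proved.

Let $X$ be a finitely generated grading-restricted $\VV$-module and $\Omega$ its vacuum space for $Z$. Then $\Omega$ is generated over $\W$ by a finite-dimensional $Z_0$-stable subspace. So $Z_0$ has finitely many generalized eigenvalues, and $L_0=T_0+Z_0^2/4t$ on $\Omega$ shows that $\Omega$ is a grading-restricted $\W$-module. It is therefore $C_1$-cofinite and of finite length. The same holds for $X$, because $C_1(X)\supset C_1(\Omega)+\sum_{n>0}Z_{-n}X$ and a submodule of $X$ is determined by its intersection with $\Omega$.

Contragredients preserve finite length, so Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Existence of vertex tensor category}\label{sec:tc}

For $\mu\in\CC$ let $\cD_\mu\subset\wtL$ be the full subcategory of modules with $h_0$-eigenvalues in $\mu+2\ZZ$. Every object of $\wtL$ is a finite direct sum of objects of such subcategories.

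Let $\cC_\mu$ be the category of finitely generated grading-restricted $\VV$-modules on which $Z_0=\mu$ and $g_0$ is semisimple with integer eigenvalues, the eigenspace for $n$ having parity $n$. By \eqref{eq:derivation}, $\cC_{\mu_1}\boxtimes\cC_{\mu_2}\subset\cC_{\mu_1+\mu_2}$, and all intertwining operators among such modules are even.

\begin{proposition}\label{prop:transfer}
The functor $\Phi_\mu$ is an equivalence $\cD_\mu\to\cC_\mu$. If $M_i\in\cD_{\mu_i}$ and $\mu_3=\mu_1+\mu_2$, then restricting $\cY\otimes Y_\cF$ defines a bijection $\cY\mapsto\Phi(\cY)$ between intertwining operators of types
\[
\binom{M_3}{M_1\ M_2}\qquad\text{and}\qquad\binom{\Phi_{\mu_3}(M_3)}{\Phi_{\mu_1}(M_1)\ \Phi_{\mu_2}(M_2)} .
\]
\end{proposition}

\begin{proof}
\noindent{\bf Step 1:} $\Phi_\mu(M)\in\cC_\mu$ for $M\in\cD_\mu$.

Choose finitely many homogeneous generators $m_i\in M_{\mu+2n_i}$ of $M$. By Lemma \ref{lem:sub} the vectors $m_i\otimes\ket{n_i}$ generate $\Phi_\mu(M)$. Let $S$ be the smallest subspace that contains them and is stable under the modes of $J,Z,G^\pm,T$ of degree at most zero. All but finitely many of these modes kill the generators. Only the odd modes change the $g_0$-eigenvalue, and each occurs at most once in a PBW monomial. So $S$ lies in the sum of finitely many $M_{\mu+2n}\otimes\cF^n$. These spaces are grading-restricted and the conformal weights of $S$ lie in finitely many sets $\Delta-\frac12\ZZ_{\geq0}$, so $\dim S<\infty$. Since $\Phi_\mu(M)$ is obtained from $S$ by modes of positive degree, it is grading-restricted.

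\smallskip
\noindent{\bf Step 2:} Removing the fermions from an intertwining operator.

As a module for the Heisenberg field $g$, any $X\in\cC_\mu$ has the form $\bigoplus_nM^n\otimes\cF^n$. Put $M=\bigoplus_nM^n$. For $X=\VV$ this space is $\LL$. Let $\mathcal I$ be an intertwining operator of type $\binom{X_3}{X_1\,X_2}$ with $X_i\in\cC_{\mu_i}$, and define
\[
\cY(m_1,x)m_2=x^{-pq}\bra{p+q}\,\mathcal I(m_1\otimes\ket p,x)(m_2\otimes\ket q),\qquad m_1\in M_1^p,\ m_2\in M_2^q .
\]
The iterate and commutator formulas for $g$ express every matrix coefficient of $\mathcal I$ between Fock vectors through the one between lowest vectors. The recursion is the same as for $Y_\cF$, so
\begin{equation}\label{eq:factor}
\mathcal I(m_1\otimes\varphi_1,x)(m_2\otimes\varphi_2)=\cY(m_1,x)m_2\otimes Y_\cF(\varphi_1,x)\varphi_2 .
\end{equation}
In particular the vertex operator of each $X$ factors as $Y_M\otimes Y_\cF$, for a lower truncated map $Y_M$ on $\LL\otimes M$ with $Y_M(\one,x)=\mathrm{id}$.

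Take the Jacobi identity for $\mathcal I$ on the vectors $a\otimes\ket n$, $m_1\otimes\ket p$, $m_2\otimes\ket q$, where $a\in\LL_{2n}$, and apply $\bra{n+p+q}$. By \eqref{eq:fermion} and \eqref{eq:factor}, the result is the Jacobi identity for $\cY$ with its three delta functions replaced by
\begin{gather*}
x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)(x_1-x_2)^{np}x_1^{nq}x_2^{pq},\qquad
x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)(-x_2+x_1)^{np}x_1^{nq}x_2^{pq},\\
x_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)x_0^{np}(x_2+x_0)^{nq}x_2^{pq}.
\end{gather*}
The Koszul sign $(-1)^{np}$ has been absorbed in the second expression. Each expression equals its delta function times $x_0^{np}x_1^{nq}x_2^{pq}$. Cancelling this monomial proves the Jacobi identity for $\cY$.

\smallskip
\noindent{\bf Step 3:} Conclusion.

Step 2, applied to the vertex operator of $X\in\cC_\mu$, shows that $(M,Y_M)$ is an $\LL$-module. On $M^n$ we have $h_0=Z_0+2g_0=\mu+2n$, so $X=\Phi_\mu(M)$. Each $M^n$ is grading-restricted, because $M^n\otimes\ket n\subset X$. By Corollary \ref{cor:finite}, $X$ has finite length, hence so has $M$, and $M\in\cD_\mu$. A morphism in $\cC_\mu$ commutes with $g$, so it has the form $\phi\otimes\mathrm{id}$, and $\phi$ commutes with the operators $Y_M$. Thus $\Phi_\mu$ is an equivalence.

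For a general $\mathcal I$, the map $\cY$ of Step 2 is lower truncated and satisfies the Jacobi identity. Its derivative property follows from \eqref{eq:factor} and the Leibniz rule, since the conformal vector of $\VV$ is the sum of those of $\LL$ and $\cF$. So $\mathcal I\mapsto\cY$ is inverse to $\cY\mapsto\Phi(\cY)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\ell$ be admissible for $\sltwo$ and let $(\ell+2)(k+1)=1$. Then $\wtW$ is a vertex tensor supercategory and $\wtL$ is a vertex tensor category, in the sense of \textup{\cite{HLZ}}.
\end{theorem}

\begin{proof}
Both categories have finite length, by Proposition \ref{prop:length} and Step 3 above. They are therefore closed under submodules, quotients and contragredients.

The category $\wtW$ is the full subcategory of the vertex tensor supercategory of Corollary \ref{cor:finite} on which $J_0$ is semisimple. It contains $\W$ and is closed under $\boxtimes$ by \eqref{eq:derivation}. This proves the first statement.

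For the second we verify (T1)--(T4). By additivity it suffices to consider modules $M_i\in\cD_{\mu_i}$. Put $X_i=\Phi_{\mu_i}(M_i)$. By \eqref{eq:derivation}, an intertwining operator from $M_1,M_2$ to a weight module takes values in the summand that lies in $\cD_{\mu_1+\mu_2}$.

(T1) By Proposition \ref{prop:transfer} there are $M_1\boxtimes M_2\in\cD_{\mu_1+\mu_2}$ and $\cY_{1,2}$ such that $\Phi_{\mu_1+\mu_2}(M_1\boxtimes M_2)$, together with $\Phi(\cY_{1,2})$, is the tensor product $X_1\boxtimes X_2$. The same proposition carries the universal property of $X_1\boxtimes X_2$ over to $M_1\boxtimes M_2$. In particular the result does not depend on the choice of $\mu_i$ in its coset, and $\Phi$ respects tensor products of morphisms.

(T2) Let $m_1,m_2,m_3$ have $h_0$-weights $\mu_1+2n$, $\mu_2+2p$, $\mu_3+2q$. Evaluate a product $\Phi(\cY_1)\Phi(\cY_2)$ on $m_1\otimes\ket n$, $m_2\otimes\ket p$, $m_3\otimes\ket q$, and pair it with $m'\otimes\bra{n+p+q}$. By \eqref{eq:fermion} this absolutely convergent series is
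\[
(z_1-z_2)^{np}z_1^{nq}z_2^{pq}\;\big\langle m',\cY_1(m_1,z_1)\cY_2(m_2,z_2)m_3\big\rangle ,
\]
with the prefactor expanded in $z_2/z_1$. The expansion of the inverse of the prefactor converges absolutely for $|z_1|>|z_2|>0$. Multiplying by it proves absolute convergence of the product of $\cY_1$ and $\cY_2$. For iterates the prefactor is the same function, expanded in $(z_1-z_2)/z_2$, and the same argument applies.

(T3) Define $l,r,\mathcal R,\mathcal A$ as the preimages under $\Phi$ of the corresponding isomorphisms for the $X_i$, where $\LL$ is regarded as an object of $\cD_0$. In the formulas for $l$, $r$ and $\mathcal R$ the two sides factor as in \eqref{eq:factor}. Their fermionic factors agree, by the skew-symmetry
\[
Y_\cF(\varphi_1,x)\varphi_2=\pm e^{xL_{-1}}Y_\cF(\varphi_2,-x)\varphi_1
\]
in the last two cases. Cancelling them gives the required formulas for the $M_i$. In the formula for $\mathcal A$, evaluated on the vectors used in (T2), both sides carry the non-zero factor $(z_1-z_2)^{np}z_1^{nq}z_2^{pq}$. Cancelling it gives the formula for $\mathcal A$. These formulas determine the isomorphisms and do not involve the $\mu_i$, so the isomorphisms are independent of that choice.

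(T4) Given a naturality or coherence diagram, choose a $\mu_i$ for each module in it, the same for the source and target of each given morphism, and use the sums of the $\mu_i$ for tensor products. Then $\Phi$ takes the diagram to the corresponding diagram of $\VV$-modules, which commutes by Corollary \ref{cor:finite}. Since $\Phi$ is faithful, the original diagram commutes.
\end{proof}

\end{document}
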